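\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the Onsager Exponent $\frac13$ for the Hydrostatic Euler Equations: Pressure Regularity and Energy Conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

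\begin{abstract}
Boutros, Markfelder and Titi proved that weak solutions of the hydrostatic Euler equations conserve energy when the horizontal velocity has regularity above $\frac12$. They suggested that the roughness of the vertical velocity raises the Onsager exponent from $\frac13$ to $\frac12$.

We study weak solutions whose horizontal velocity is H\"older continuous with an exponent $\alpha>\frac13$ and whose vertical velocity is merely bounded. Nothing is assumed about the pressure. In two dimensions we prove that every such solution conserves energy. In three dimensions we prove that the depth-integrated energy balance can fail only on a nowhere dense set, namely the closure of the set of water columns at which a turning vertical shear becomes exactly unidirectional. Energy is conserved whenever these columns form a set of dimension at most $\frac83$ in horizontal space-time, and the exponent $\frac13$ in this statement is sharp.

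The key observation is that vertical shear regularises the hydrostatic pressure. Away from degenerate columns the pressure is almost twice as regular as the velocity, although this does not follow from its Poisson equation and is false globally.
\end{abstract}

\noindent\textbf{Keywords:} Onsager's conjecture, energy conservation, hydrostatic Euler equations, primitive equations, pressure regularity

\vspace{0.1cm}
\noindent\textbf{Mathematics Subject Classification:} 35Q35 (primary), 35D30, 35B65, 76B99 (secondary)

\section{Introduction}
This paper concerns the hydrostatic Euler equations, or inviscid primitive equations, with $d\in\{1,2\}$ horizontal variables $x$ and one vertical variable $z$:
\begin{align}
&\partial_t u+\nabla\cdot(u\otimes u)+\partial_z(wu)+\nabla p=f, \label{mom}\\
&\partial_z p=0,\qquad \nabla\cdot u+\partial_z w=0. \label{inc}
\end{align}
The unknowns are the horizontal velocity $u\in\R^d$, the vertical velocity $w$ and the pressure $p$. The operators $\nabla$ and $\Delta$ act in $x$ only. The Coriolis force is $f=-\Omega u^\perp$ with $\Omega\in\R$ if $d=2$, and $f=0$ if $d=1$.

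We work on the torus $\T^d\times\T$. This includes the periodic channel with impermeable top and bottom, by even reflection of $u$ and odd reflection of $w$. Writing $\overline q=\int_\T q\,dz$, we define the energy defect
\[
D=\partial_t\frac{|u|^2}{2}+\nabla\cdot\Big[\Big(\frac{|u|^2}{2}+p\Big)u\Big]+\partial_z\Big[\Big(\frac{|u|^2}{2}+p\Big)w\Big]
\]
and its depth integral $\overline D$, which is a distribution on $\T^d\times(0,T)$. Both vanish for smooth solutions. If $\overline D=0$, then the energy $\int|u|^2\,dx\,dz$ is constant in time.

For the incompressible Euler equations, Onsager \cite{onsager} predicted that the H\"older exponent $\frac13$ separates conservative from non-conservative weak solutions. Conservation above $\frac13$ was proven in \cite{eyink,cet}, and in local form in \cite{duchon}. Non-conservative solutions below $\frac13$ were constructed in \cite{isett} in three dimensions and in \cite{giri} in two.

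The hydrostatic system has no evolution equation for $w$, and recovering $w$ from \eqref{inc} costs a horizontal derivative. The system is ill-posed in Sobolev spaces \cite{renardy}, and smooth solutions can blow up \cite{cint}. Non-unique weak solutions were constructed in \cite{chiodaroli,bmt2,bmt3}. Those in \cite{chiodaroli,bmt3} are bounded.

The analogue of Onsager's conjecture was raised by Boutros, Markfelder and Titi \cite{bmt1}, whose paper is our starting point. They proved conservation of energy if $w\in L^2$ and $u\in L^4_tB^\alpha_{4,\infty}$ with $\alpha>\frac12$. When $w$ has a positive regularity exponent $\beta$, their condition becomes $2\alpha+\beta>1$, so it reaches $\alpha>\frac13$ only if $w$ too has a third of a derivative. They suggested that without regularity of $w$ the threshold is $\frac12$. Bounded domains were later treated in \cite{ntwz}.

We show that the threshold is $\frac13$ for bounded $w$, apart from one geometric degeneracy which can occur only in three dimensions. The \emph{hodograph} of the water column at $(x,t)$ is the curve $z\mapsto u(x,z,t)$ in $\R^d$. Let $\rk(x,t)$ be the dimension of its affine hull. Thus $\rk=0$ for a column without shear, $\rk=1$ if the shear has the same direction, up to sign, at all depths, and $\rk=2$ otherwise. For continuous $u$ the rank is lower semicontinuous. We set
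\[
\Sigma=\{\rk=1\}\cap\partial\{\rk=2\},\qquad \mathcal G=\{\rk\ge1\}\setminus\Sigma .
\]
The set $\mathcal G$ is open. The set $\Sigma$ is nowhere dense, since it lies in the boundary of an open set, and it is empty if $d=1$.

\begin{theorem*}
Let $(u,w,p)$ be a weak solution of \eqref{mom}--\eqref{inc} such that
\begin{equation}\label{class}
u\in L^\infty((0,T);C^\alpha(\T^{d+1})),\qquad w\in L^\infty(\T^{d+1}\times(0,T)),\qquad \tfrac13<\alpha<\tfrac12 .
\end{equation}
\begin{enumerate}
\item[(a)] If $d=1$, then $\overline D=0$ and the energy is conserved.
\item[(b)] If $d=2$, then $\overline D$ vanishes outside the closure of $\Sigma$, hence on a dense open set. If $\mathcal H^{2+2\alpha}(\Sigma)=0$, and in particular if $\Sigma$ has Hausdorff dimension at most $\frac83$, then $\overline D=0$ and the energy is conserved.
\item[(c)] In both dimensions $p\in L^\infty_tC^\gamma_x$ locally in $\mathcal G$ for every $\gamma<2\alpha$, and $D=0$ in $\mathcal G\times\T$.
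\end{enumerate}
\end{theorem*}

The exponent in (b) is optimal. For every $\alpha<\frac13$, Giri and Radu \cite[Theorem 1.1]{giri} construct a nonzero weak solution of the Euler equations in $C^\alpha(\T^2\times\R)$ with compact support in time. Its mean is zero, so its Coriolis force is a gradient. It is therefore a non-conservative solution of \eqref{mom}--\eqref{inc} with $w=0$ and $\Sigma=\emptyset$.

A column belongs to $\Sigma$ only if the velocities at all depths are exactly collinear. In particular, for a dense open set of initial data $\Sigma$ is empty during an initial time interval (Remark \ref{generic}). We do not know whether the condition on $\Sigma$ in (b) can be dropped altogether.

The proof has two main ingredients. The first is the pressure estimate in (c). For the Euler equations the double regularity of the pressure follows from its Poisson equation \cite{isettflow,colombo}. Here that argument fails because $\nabla\cdot u\neq0$, and so does the global statement (Remark \ref{example}). We use the dynamics instead. A pressure wave with frequency $(k,\omega)$ compresses every layer whose velocity $c$ satisfies $\omega+k\cdot c\ne0$, and the boundedness of $w$ limits this compression. Since all layers feel the same pressure, a large wave must resonate with the entire hodograph. We make this precise with a localised form of Benney's moment hierarchy \cite{benney}.

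The second ingredient is a bound for the vertical flux of momentum carried by small horizontal scales. The commutator estimate bounds this flux by $\ell^\alpha$ at scale $\ell$, which is what leads to $\frac12$. We show that its time integral is much smaller wherever there is vertical shear. The reason is that neighbouring columns have nearly the same velocity profile, so they cannot be displaced far relative to each other.

Section \ref{prelim} fixes notation. We prove the pressure estimate in section \ref{pressure} and the flux estimate in section \ref{flux}. Section \ref{local} derives the local energy balance, and section \ref{global} treats the degenerate columns and completes the proof. Section \ref{conclusion} lists what remains open. Appendix \ref{onevariable} contains two lemmas on functions of one variable.

\section{Weak solutions and coarse-graining}\label{prelim}
\begin{definition}
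A weak solution consists of bounded functions $u,w$ and a pressure $p\in L^\infty((0,T);L^1(\T^d))$ which satisfy \eqref{mom}--\eqref{inc} in the sense of distributions.
\end{definition}
From now on we assume \eqref{class}. Implicit constants may depend on the solution, but not on the scale $\ell$, which is always a small power of $2$. We write $\Lambda=\log(1/\ell)$. Integrating the equations in $z$ gives
\begin{equation}\label{poisson}
\nabla\cdot\overline u=0,\qquad -\Delta p=\nabla^2:\overline{u\otimes u}-\nabla\cdot\overline f .
\end{equation}
We normalise $p$ to have mean zero. Then $p\in L^\infty_tC^\alpha_x$.

Let $\zeta\ge0$ be a smooth radial function on $\R^d$ of integral one, supported in $|x|\le\frac12$, and let $\zeta_\ell=\ell^{-d}\zeta(\cdot/\ell)$. We use the horizontal mollifier $\varphi_\ell=\zeta_\ell*\zeta_{\ell/2}*\zeta_{\ell/4}*\cdots$, which is supported in $|x|\le\ell$, and we put $q^\ell=\varphi_\ell*q$. For $L>\ell$ we then have
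\begin{equation}\label{nested}
\varphi_L=\varrho*\varphi_\ell,\qquad \varrho\ge0,\quad \int\varrho=1,\quad \supp\varrho\subset\{|x|\le L\},\quad \|\nabla\varrho\|_{L^1}\lesssim L^{-1}.
\end{equation}
Define
\[
F_\ell=(wu)^\ell-w^\ell u^\ell,\qquad R_\ell=(u\otimes u)^\ell-u^\ell\otimes u^\ell .
\]
The commutator estimates of \cite{cet} and \eqref{inc} give
\begin{equation}\label{cet}
|u-u^\ell|+|F_\ell|\lesssim\ell^\alpha,\qquad |\nabla u^\ell|+|\partial_zw^\ell|\lesssim\ell^{\alpha-1},\qquad |R_\ell|+\ell|\nabla R_\ell|\lesssim\ell^{2\alpha},
\end{equation}
and the mollified equation reads
\begin{equation}\label{coarse}
\partial_tu^\ell+\nabla\cdot(u^\ell\otimes u^\ell)+\partial_z(w^\ell u^\ell+F_\ell)=G_\ell:=f^\ell-\nabla p^\ell-\nabla\cdot R_\ell .
\end{equation}
By \eqref{inc}, for almost every $t$ the map $z\mapsto w(\cdot,z,t)$ is weakly-$*$ continuous into $L^\infty(\T^d)$. For these $t$, the function $w^\ell$ is $C^1$ and $F_\ell$ is continuous in $(x,z)$. We may therefore integrate \eqref{coarse} between Lipschitz curves in $z$.

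Let $\tilde q$ denote $q^\ell$ mollified also in $z$ at scale $\ell$. The same estimates give
\begin{equation}\label{iso}
\partial_t\tilde u+\tilde u\cdot\nabla\tilde u+\tilde w\,\partial_z\tilde u+\nabla p^\ell=-\partial_zF^\sharp+O(\ell^{2\alpha-1}),\qquad |F^\sharp|+\ell|\partial_zF^\sharp|\lesssim\ell^\alpha,
\end{equation}
where $F^\sharp=\widetilde{wu}-\tilde w\tilde u$. In particular $|\partial_t\tilde u|\lesssim\ell^{\alpha-1}$. Hence $u$ is $C^\alpha$ in space and time on $\T^{d+1}\times[0,T]$, and $p$ is continuous.

\section{Regularity of the pressure}\label{pressure}
\begin{theorem}\label{pressurethm}
For every $\gamma<2\alpha$ we have $p\in L^\infty_tC^\gamma_x$ locally in $\mathcal G$.
\end{theorem}
\begin{proof}
Fix $\kappa>0$ with $\kappa\le\alpha/6$ and $\kappa+\kappa/\alpha\le1-2\alpha$. The assertion is true for $\gamma=\alpha$. Suppose that it holds for some $\gamma\in[\alpha,2\alpha)$, so that $|\nabla p^\ell|\lesssim\ell^{\gamma-1}$ locally in $\mathcal G$. Let $\Pi_\ell$ be the horizontal Littlewood--Paley projection to $\frac14\le\ell|k|\le1$. We will prove that
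\begin{equation}\label{pgoal}
|\Pi_\ell p(y_0)|\lesssim\Lambda\,\ell\,\mathcal E,\qquad \mathcal E=\ell^{\gamma+\kappa-1}+\ell^{2\alpha-1},
\end{equation}
locally uniformly in $y_0=(x_0,t_0)\in\mathcal G$. This gives the assertion for all exponents below $\min(\gamma+\kappa,2\alpha)$, and finitely many repetitions finish the proof.

\emph{Step 1: choice of frame.} Choose heights $z_i$, $0\le i\le\rk(y_0)$, such that the velocities $c_i=u(x_0,z_i,t_0)$ are affinely independent. The same heights serve for all nearby points, so the constants below are locally uniform. We regard all functions as periodic functions on $\R^d$, and apply a Galilean transformation so that $c_0=0$. About $f$ we use only that it is bounded.

Either $\rk(y_0)=d$, or $d=2$ and $\rk=1$ in a neighbourhood of $y_0$. We call the latter the unidirectional case. In that case we rotate the coordinates so that $c_1$ lies on the first axis. Let $(s_i,a_i)=\int\chi_iu\,dz$ for $i=0,1$, where $\chi_i$ is a fixed smooth probability density concentrated so close to $z_i$ that $s_0\ne s_1$ near $y_0$. These two points lie on the line containing the hodograph. Hence, near $y_0$,
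\begin{equation}\label{line}
u_2=\frac{a_0(s_1-u_1)+a_1(u_1-s_0)}{s_1-s_0},\qquad a_i,s_i\in C^\alpha_{x,t},\qquad a_i(y_0)=0 .
\end{equation}
Let $B$ be the ball of radius $\ell^{2/3}$ about $y_0$. In the unidirectional case \eqref{line} gives
\begin{equation}\label{thin}
|a_i|+|\tilde u_2|\lesssim\ell^{2\alpha/3},\qquad |\partial_z\tilde u_2|\lesssim\ell^{2\alpha/3}\ell^{\alpha-1}\qquad\text{on }B\times\T .
\end{equation}

\emph{Step 2: decomposition in frequency.} As $\widehat{\varphi_\ell}(k)\ge\cos1$ for $\ell|k|\le1$, the function $\Pi_\ell p$ is obtained from $p^\ell$ by a smooth multiplier supported in $|k|\sim\ell^{-1}$. Let $\omega$ be the frequency dual to $t$ and
\[
\mathfrak m(k,\omega)=\ell\Big(\sum_i|\omega+k\cdot c_i|^2\Big)^{1/2}.
\]
If $\rk(y_0)=d$, then $\mathfrak m\sim\ell(|\omega|+|k|)\gtrsim1$. In the unidirectional case $\mathfrak m\sim\ell(|\omega|+|k_1|)$. Put $\theta_0=\ell^{\alpha/2}$. We split the multiplier smoothly into $O(\Lambda)$ blocks $Q$:
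\begin{itemize}
\item a high block, on which $|\omega|\ge\ell^{-1-\kappa}$;
\item middle blocks, on each of which $\mathfrak m\sim\ell|\omega+k\cdot c_i|\sim\theta$ for one index $i$ and one dyadic number $\theta_0\le\theta\lesssim\ell^{-\kappa}$;
\item in the unidirectional case, a low block, on which $\mathfrak m\lesssim\theta_0$.
\end{itemize}
Write $\vartheta=\min(\theta,1)$. The symbol of a middle block is a bump function adapted to a box with sides $\theta/\ell$, $\vartheta/\ell$ and $1/\ell$ in $\omega$, $k_1$ and $k_2$. The same holds for the low block with $\theta=\theta_0$. All kernels below thus decay rapidly beyond the distance $\ell/\theta_0\le\ell^{3/4}$. We apply them, after a fixed cut-off in time, to functions bounded by a power of $1/\ell$, and we evaluate the results at $y_0$. Up to errors smaller than any power of $\ell$, only the values on $B$ matter. It suffices to show that $|Qp^\ell(y_0)|\lesssim\ell\mathcal E$ for each block.

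\emph{Step 3: the middle blocks.} Let $c=c_i$, and let $\chi(z)$ be a smooth probability density of width $\ell^{\kappa/\alpha}$ centred at $z_i$. Set $\mathsf A=\operatorname{diag}(1,\vartheta)$ if $d=2$ and $\mathsf A=1$ if $d=1$, and define
\[
\xi=\mathsf A^{-1}(\tilde u-c),\qquad \nabla_{\!\mathsf A}=\mathsf A\nabla,\qquad D_c=\partial_t+c\cdot\nabla,\qquad M_j=\int\chi\,\xi^{\otimes j}\,dz .
\]
On $B\times\supp\chi$ we have $|\xi|\lesssim\ell^\kappa$ and $|\partial_z\xi|\lesssim\ell^{\alpha-1}$. This is clear if $\vartheta\sim1$, and otherwise follows from \eqref{thin} and $\vartheta\ge\ell^{\alpha/2}$.

Note that $\partial_t+\tilde u\cdot\nabla=D_c+\xi\cdot\nabla_{\!\mathsf A}$. Write the transport equation for $\xi^{\otimes j}$ that follows from \eqref{iso} in divergence form, and integrate it against $\chi$. Integrate the terms containing $\tilde w$ and $F^\sharp$ by parts in $z$. The first is $O(\ell^{-\kappa/\alpha})$, because $w$ is bounded. The second is $O(\ell^{2\alpha-1}/\vartheta)$. For $j\ge2$ the pressure term contains a factor $\xi$, so it is $O(\ell^{\kappa+\gamma-1}/\vartheta)$. We obtain on $B$
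\begin{align}
\nabla_{\!\mathsf A}\cdot M_1&=\int\chi'\tilde w\,dz=O(\ell^{-\kappa/\alpha}),\label{m0}\\
D_cM_1+\nabla_{\!\mathsf A}\cdot M_2+\mathsf A^{-1}\nabla p^\ell&=O(\ell^{2\alpha-1}/\vartheta),\label{m1}\\
D_cM_j+\nabla_{\!\mathsf A}\cdot M_{j+1}&=O(\mathcal E/\vartheta),\qquad j\ge2 .\label{mj}
\end{align}
Composing $Q$ with $D_c^{\pm1}$, $\nabla_{\!\mathsf A}$ or $\Delta^{-1}$ multiplies the bound for the $L^1$ norm of its kernel by $(\theta/\ell)^{\pm1}$, $\vartheta/\ell$ or $\ell^2$, respectively. Using \eqref{mj} successively for $j=2,\dots,n-1$, together with $|M_n|\lesssim\ell^{n\kappa}$, we find for $n\ge1/\kappa$ that
\[
|Q\Delta^{-1}\nabla_{\!\mathsf A}^2:M_2|\lesssim\vartheta^2\Big(\frac{\ell}{\theta}\,\frac{\mathcal E}{\vartheta}+\ell^{n\kappa}\Big)\lesssim\ell\mathcal E .
\]
Now apply $Q\Delta^{-1}\nabla_{\!\mathsf A}\cdot$ to \eqref{m1}. Since $\nabla_{\!\mathsf A}\cdot\mathsf A^{-1}\nabla=\Delta$, equation \eqref{m0} yields
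\[
|Qp^\ell|\lesssim\ell\,\theta\,\ell^{-\kappa/\alpha}+\ell\mathcal E+\ell^{2\alpha}\lesssim\ell\mathcal E .
\]

\emph{Step 4: the high block.} Repeat Step 3 with $\chi=1$, $c=0$ and $\mathsf A=I$. Now $\xi=O(1)$, the right-hand side of \eqref{m0} is zero, and that of \eqref{mj} is $O(\ell^{\gamma-1})$. The kernel of $Q$ is a measure of bounded mass. Each factor $\partial_t^{-1}$ contributes $\ell^{1+\kappa}$, and each factor $\nabla$ contributes $\ell^{-1}$. Hence
\[
|Q\Delta^{-1}\nabla^2:M_2|\lesssim\ell^{\gamma+\kappa}+\ell^{(n-2)\kappa}.
\]
Taking $n$ large and using \eqref{m1}, we again get $|Qp^\ell|\lesssim\ell\mathcal E$.

\emph{Step 5: the low block.} Here we use \eqref{poisson}. Let $Q'$ denote any multiplier with the same support and symbol bounds as $Q$. For $A,s\in C^\alpha_{x,t}$ we claim that
\begin{equation}\label{young}
|Q'(A\,\partial_1s^\ell)(y_0)|\lesssim|A(y_0)|\,\theta_0\ell^{\alpha-1}+\ell^{2\alpha-1}.
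\end{equation}
For constant $A$ this holds because $|k|\sim\ell^{-1}$ and $|k_1|\lesssim\theta_0/\ell$ on the block. So let $A(y_0)=0$, and take a dyadic $L\sim\ell/\theta_0$. Write $s^\ell=s^L+\sum_{\ell\le\lambda<L}(s^\lambda-s^{2\lambda})$. The first term contributes $O(L^{2\alpha-1})$. In the term with index $\lambda$, split $A=(A-A^\lambda)+A^\lambda$ and integrate by parts in $x_1$ in the second part. Both parts contribute $O(\lambda^{2\alpha-1})$. Summation proves \eqref{young}.

By \eqref{line}, $\overline{u_1u_2}$ is a linear form and $\overline{u_2^2}$ is a quadratic form in $(a_0,a_1)$, with $C^\alpha$ coefficients. For $C^\alpha$ functions one has $\nabla(q_1q_2)^\ell=q_1\nabla q_2^\ell+q_2\nabla q_1^\ell+O(\ell^{2\alpha-1})$. Moreover $\partial_2a_i^\ell=-\partial_1s_i^\ell+O(1)$ by \eqref{inc}, and $|a_i|\lesssim\theta_0$ on $B$. Therefore, on $B$,
\[
\partial_2(\overline{u_1u_2})^\ell=\sum_iA_i\,\partial_1s_i^\ell+O(\theta_0\ell^{\alpha-1}),\qquad
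\partial_2(\overline{u_2^2})^\ell=\sum_iA_i'\,\partial_1s_i^\ell+O(\ell^{2\alpha-1}),
\]
where $A_i,A_i'\in C^\alpha_{x,t}$ and $A_i'(y_0)=0$. By \eqref{young}, the terms $\partial_1^2\overline{u_1^2}$, $2\partial_1\partial_2\overline{u_1u_2}$, $\partial_2^2\overline{u_2^2}$ and $\nabla\cdot\overline f$ of \eqref{poisson} give, in this order,
\[
|Qp^\ell(y_0)|\lesssim\theta_0^2\ell^\alpha+(\ell\theta_0)(\theta_0\ell^{\alpha-1})+\ell\cdot\ell^{2\alpha-1}+\ell\lesssim\ell^{2\alpha}.
\]
This proves \eqref{pgoal}.
\end{proof}

\begin{remark}\label{example}
The theorem does not hold globally, even for $d=1$. For any smooth $a(x)$ and integer $n\ge1$,
\[
u=a\cos(2\pi nz),\qquad w=-\frac{a'}{2\pi n}\sin(2\pi nz),\qquad p=-\frac{a^2}{2}
\]
is a steady solution. Take $a=\chi(x)(n^{-\alpha}+\lambda^{-\alpha}\cos\lambda x)$ with a cut-off $\chi$ and $\lambda^{1-\alpha}=n$. Placing such flows on disjoint intervals, with $n\to\infty$ fast enough, gives a solution satisfying \eqref{class} whose pressure has no H\"older exponent above $2\alpha-\alpha^2$. For $\alpha$ near $\frac13$ this is less than $\frac23$.
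\end{remark}

\section{The vertical flux of momentum}\label{flux}
In this section and the next, $\mathcal O\subset\T^d\times(0,T)$ is an open set in which
\begin{equation}\label{pass}
|\nabla p^\ell|\lesssim\ell^{2\alpha-1}\qquad\text{locally uniformly.}
\end{equation}
By Theorem \ref{pressurethm} we may take $\mathcal O=\mathcal G$, after decreasing $\alpha$ slightly. Every assertion about a point $P_0=(x_0,z_0,t_0)$ is meant to hold for $(x_0,t_0)$ in an arbitrary compact subset of $\mathcal O$, and for all $\ell$ below a threshold depending on this subset. We use the parameters
\[
\delta=\frac{\alpha-\frac13}{10},\qquad \eps=\frac{\delta}{100},\qquad \frac15\le\beta\le\frac13+\delta,\qquad \tau=\ell^{1-\beta},\qquad V=\ell^{\beta+10\eps},
\]
and $N$ always denotes an integer with $1\le N\le2\ell^{-\eps}$.

\subsection{Moving columns}
As in \cite{isettflow}, we follow a coarse-grained flow for a time adapted to its scale. The \emph{$\ell$-column} through $P_0$ with velocity $b\in\R^d$ is given by
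\[
X(t)=x_0+(t-t_0)b,\qquad \partial_tZ(t,m)=w^\ell(X(t),Z(t,m),t),\qquad Z(t_0,m)=m .
\]
We record the velocity and the accumulated flux at the label $m$:
\[
U(t,m)=u(X(t),Z(t,m),t),\qquad g(t,m)=\int_{t_0}^tF_\ell(X(s),Z(s,m),s)\,ds .
\]
For $|t-t_0|\le N\tau$, estimate \eqref{cet} gives
\begin{equation}\label{trivial}
\partial_mZ=1+O(N\ell^{\alpha-\beta}),\qquad |g|\lesssim N\tau\ell^\alpha .
\end{equation}
Restrict all functions to $x=X(t)$. For any constant $c$, equations \eqref{coarse} and \eqref{pass} give the following balance law in $(z,t)$:
\begin{equation}\label{balance}
\partial_t(u^\ell-c)+\partial_z\big(w^\ell(u^\ell-c)+F_\ell\big)=O\big(\ell^{\alpha-1}(|u-b|+|u-c|+\ell^\alpha)\big).
\end{equation}
Suppose that $|U-b|\le\ell^\beta$ on an interval of labels, at all times between $t_0$ and $t$. Taking $c=b$ and passing to labels, we find on this interval
\begin{equation}\label{label}
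U(t,m)-U(t_0,m)+\partial_mg(t,m)=O(N\ell^\alpha).
\end{equation}
We measure the shear at a point $P=(x,z,t)$ over a distance $\rho$ by
\[
S_\rho(P)=\int_0^\rho\big[u(x,z+s,t)-u(x,z-s,t)\big]\,ds,\qquad |S_\rho(P)|\lesssim\rho^{4/3}.
\]
If $[m-\rho,m+\rho]$ lies in the interval just considered, subtract $b$ from $u$ and change variables using \eqref{trivial}. For some $\rho'\le\rho$ this gives
\begin{equation}\label{shear}
S_{\rho'}(X(t),Z(t,m),t)=\int_0^\rho\big[U(t,m+s)-U(t,m-s)\big]\,ds+O(N\ell^\alpha\rho).
\end{equation}

\begin{definition}
Let $\nu,\mu\ge0$ be functions of $\ell$. Property $\mathrm P(\nu,\mu)$ holds if every $\ell$-column with $|b-u(P_0)|\le\ell^\beta$ satisfies, for all $\rho>0$ and $|t-t_0|\le\tau$,
\begin{equation}\label{P}
|S_\rho(P_0)|>\nu\rho+\mu\quad\Longrightarrow\quad|g(t,z_0)|\le\nu\rho+\mu .
\end{equation}
Property $\mathrm H(\beta)$ holds if $\mathrm P(V,0)$ holds and the same columns satisfy $|U(t,z_0)-U(t_0,z_0)|\le V$ for $|t-t_0|\le\tau$.
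\end{definition}

Our aim is to prove $\mathrm H(\beta)$ for some $\beta>\frac13$. Applying $\mathrm H(\beta)$ on $N$ consecutive time intervals shows that
\begin{equation}\label{chain}
|b-U(t_0,m)|\le\tfrac34\ell^\beta\quad\Longrightarrow\quad|U(t,m)-U(t_0,m)|\le NV\quad\text{for }|t-t_0|\le N\tau .
\end{equation}

\subsection{Passing to longer times}
Over $N$ time steps the error $\mu$ is multiplied by $N$. The point of the next lemma is that $\nu$ is multiplied only by $\sqrt N$, up to a logarithm. We write
\[
E(R)=\Lambda\big(\sqrt N\nu R+N\mu\big).
\]

\begin{lemma}\label{longer}
Assume $\mathrm H(\beta)$ and $\mathrm P(\nu,\mu)$, where $\ell^{\alpha-\delta}\le\nu\le V$ and $\ell^3\le\mu\le1$. Consider an $\ell$-column with $|b-u(P_0)|\le\frac12\ell^\beta$. Let $W\subset[z_0-\frac12,z_0+\frac12]$ be the largest interval containing $z_0$ on which $|U(t_0,\cdot)-u(P_0)|\le\frac18\ell^\beta$. There is a constant $C_1$ such that, if $|S_R(P_0)|\ge C_1E(R)$, then
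\[
|g(t,m)|\lesssim E(R+|m-z_0|)\qquad\text{for }m\in W,\quad|t-t_0|\le N\tau .
\]
\end{lemma}
\begin{proof}
Define $W^*\supset W$ in the same way, with $1$ and $\frac14\ell^\beta$ in place of $\frac12$ and $\frac18\ell^\beta$. By \eqref{chain}, the relations \eqref{label} and \eqref{shear} hold on $W^*$, and \eqref{P} may be applied at any point of the column with label in $W^*$. Fix $|s|\le\tau$. For $0\le j\le N$ put $t_j=t_0+js$ and
\[
\psi_j(m)=\int_{z_0}^mU(t_0,m')\,dm'-g(t_j,m),\qquad \cM(m)=\max_{i,j}|\psi_j(m)-\psi_i(m)| .
\]
It suffices to bound $\cM$. We have $\psi_j'=U(t_j,\cdot)+O(N\ell^\alpha)$, and $N\ell^\alpha\ll\nu$. So by \eqref{shear} and $\mathrm P(\nu,\mu)$, the functions $\psi_j$ satisfy the hypotheses of Lemma \ref{discrete} on $W^*$, with $2\nu$ in place of $\nu$.

\emph{Step 1.} We claim that if $U(t_0,\cdot)$ oscillates by at least $\ell^{\beta+\eps}$ on an interval $I\subset W^*$, then
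\begin{equation}\label{pin}
\min_I\cM\lesssim\nu|I|+N\mu .
\end{equation}
Divide $I$ into $N$ equal parts and apply Lemma \ref{dyadic} to a part with the largest oscillation. This gives $[m-\rho,m+\rho]\subset I$ with $\rho\le|I|/N$ and
\[
A:=|S_\rho(x_0,m,t_0)|\ge\ell^{\beta+3\eps}\rho\gg NV\rho .
\]
By \eqref{shear} and \eqref{chain}, the shear at the label $m$ stays above $A/2$ at all times $t_j$. If $A>4\mu$, then $\mathrm P(\nu,\mu)$ bounds each $|\psi_{j+1}-\psi_j|(m)$ by $\nu\rho+\mu$. If $A\le4\mu$, then $\mathrm P(V,0)$ bounds it by $V\rho\le\mu$. Summing over $j$ proves \eqref{pin}.

\emph{Step 2.} We claim that
\begin{equation}\label{lip}
|\cM(m)-\cM(m')|\lesssim E(|m-m'|)\qquad\text{for }m,m'\in W .
\end{equation}
First we find $m_+\in W^*$, to the right of $W$, such that $\cM(m_+)\lesssim\nu\dist(m_+,W)+N\mu$. If $W^*$ reaches $z_0+1$, take this point and use \eqref{trivial}. Otherwise $U(t_0,\cdot)$ changes by at least $\frac18\ell^\beta$ between the right endpoint $z_1$ of $W$ and that of $W^*$. By H\"older continuity the change within distance $\ell^2$ of $z_1$ is negligible. The remainder is covered by $O(\Lambda)$ intervals of the form $[z_1+r,z_1+2r]\subset W^*$, and Step 1 applies to one of them.

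For $m'<m$ in $W$, Lemma \ref{discrete}(i) on $[m',m_+]$ now gives $\cM(m)\le\cM(m')+CE(m-m')$. The reverse inequality follows in the same way from a point to the left of $W$.

\emph{Step 3.} By \eqref{lip} it remains to find a point of $W$, within distance $R$ of $z_0$, at which $\cM\lesssim E(R)$. If $R>\frac12$, use \eqref{trivial}. If $R\le\frac12$ and $I=[z_0-R,z_0+R]$ is not contained in $W$, apply Step 1 to $I\cap W$.

Finally let $I\subset W$, and put $A=|S_R(P_0)|$. If $\max_I\cM\le A/100$, then Lemma \ref{discrete}(ii) and \eqref{lip} give $\max_I\cM\le CE(R)\le A/200$, provided $C_1$ is large. Since $\max_I\cM$ depends continuously on $s$ and vanishes at $s=0$, the bound $CE(R)$ holds for all $|s|\le\tau$.
\end{proof}

\subsection{Passing to larger horizontal scales}
Let $h(P_0)$ be the largest $h\le\frac18$ such that $|u(x_0,z,t_0)-u(P_0)|\le\ell^{\beta+5\eps}$ for $|z-z_0|\le h$. Given a velocity, we mark with a subscript $y$ the quantities belonging to the $\ell$-column through $(x_0+y,z_0,t_0)$ with this velocity. The relative displacement of these parallel columns is
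\[
\eta_y(t)=Z_y(t,z_0)-Z_0(t,z_0).
\]

\begin{lemma}\label{displacement}
Assume $\mathrm H(\beta)$, and let the velocity of the columns be within $\frac12\ell^\beta$ of $u(P_0)$. Then $|\eta_y(t)|\le\ell^\eps h(P_0)$ for $|y|\le\ell^{1-2\eps}$ and $|t-t_0|\le N\tau$.
\end{lemma}
\begin{proof}
Write $h=h(P_0)$. If $h=\frac18$, this follows from the boundedness of $w$. Let $h<\frac18$, and suppose that the bound fails at time $t$. For $|m-z_0|\le h$ consider the interval
\[
I_m=\{Z_y(t,m):|y|\le\ell^{1-2\eps}\}.
\]
The length of $I_{z_0}$ exceeds $\ell^\eps h$. By \eqref{trivial}, $I_m$ is within distance $o(\ell^\eps h)$ of $I_{z_0}+m-z_0$. Hence $I_m$ and $I_{m'}$ intersect when $|m-m'|\le\frac12\ell^\eps h$. On $I_m$ we have $u(X_0(t),\cdot,t)=u(x_0,m,t_0)+O(NV)$, by \eqref{chain} and horizontal H\"older continuity. So $u(x_0,\cdot,t_0)$ oscillates on $[z_0-h,z_0+h]$ by at most $C\ell^{-\eps}NV\ll\ell^{\beta+5\eps}$. This contradicts the maximality of $h$.
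\end{proof}

\begin{lemma}\label{larger}
Assume $\mathrm H(\beta)$ and $\mathrm P(\nu,\mu)$, with $\nu,\mu$ as in Lemma \ref{longer}. Let $\ell<L\le\ell^{1-\eps}$ be dyadic and $N=\lceil(L/\ell)^{1-\beta}\rceil$. Then the implication \eqref{P} holds at the scale $L$, with $\nu\rho+\mu$ replaced by $CE(\rho)$.
\end{lemma}
\begin{proof}
Consider an $L$-column through $P_0$ with $|b-u(P_0)|\le L^\beta$, for $|t-t_0|\le L^{1-\beta}$. Let $Z_*(t)$ and $g_*(t)$ be its height and flux at the label $z_0$. Suppose that $|S_R(P_0)|\ge C_*E$, where $E=E(R)$ and $C_*$ is large. We must show that $|g_*|\lesssim E$. The implicit constants below do not depend on $C_*$.

We decompose the column into the $\ell$-columns with velocity $c=u(P_0)$ and $|y|\le2L$. By \eqref{nested},
\[
q^L(X(t),z,t)=\int\varrho_t(y)\,q^\ell(X_y(t),z,t)\,dy,\qquad \varrho_t(y)=\varrho\big((t-t_0)(b-c)-y\big).
\]
We have $\iint|\partial_t\varrho_t|\,dy\,dt\lesssim1$. Integration by parts therefore gives, for functions $H_y$ vanishing at $t_0$,
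\begin{equation}\label{weights}
\Big|\int_{t_0}^t\!\int\varrho_s(y)\,\dot H_y(s)\,dy\,ds\Big|\lesssim\sup_{y,s}|H_y(s)| .
\end{equation}

\emph{Step 1: displacements.} Let $r=\max_{y,t}|\eta_y(t)|$ and $\eta_*(t)=Z_*(t)-Z_0(t,z_0)$. By Lemma \ref{displacement}, $r\le\ell^\eps h(P_0)$. By \eqref{cet},
\[
\dot\eta_*=\int\varrho_t\,\dot\eta_y\,dy+O\big(\ell^{\alpha-1}(|\eta_*|+r)\big).
\]
Hence \eqref{weights} gives $|\eta_*|\le C_2r$ with a constant $C_2\ge1$. All labels used below are thus within $O(r)$ of $z_0$. They belong to the interval $W$ of each $\ell$-column, and $|U_y-c|\le\ell^\beta$ there. Since $L^\alpha\ll\nu$, Lemma \ref{longer} applies to each $\ell$-column. It gives $|g_y(t,m)|\lesssim E$ for $|m-z_0|\lesssim r'$, where $r'=\min(r,R)$.

\emph{Step 2: the primitive of $u$ is almost linear.} Define
\[
\Psi_t(s)=\int_0^s\big[u(X_0(t),Z_0(t,z_0)+s',t)-c\big]\,ds',\qquad \Psi=\Psi_{t_0}.
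\]
Integrate \eqref{label} for the column $y$ from $z_0$ to $z_0+s$. Change variables using \eqref{trivial}, and replace $X_y$ by $X_0$ at the cost of $O(L^\alpha|s|)$. This gives
\[
\Psi_t(\eta_y(t)+s)-\Psi_t(\eta_y(t))=\Psi(s)+O(E)\qquad\text{for }|s|\le(C_2+2)r' .
\]
The case $y=0$ says that $\Psi_t=\Psi+O(E)$ in this range. By continuity, $\eta_y(t)$ takes all values in $[0,r']$ or all values in $[-r',0]$. The two cases are symmetric, and we assume the first. Then
\[
\Psi(\eta+s)=\Psi(\eta)+\Psi(s)+O(E)\qquad\text{for }0\le\eta\le r',\quad|s|\le(C_2+1)r' .
\]
Insert this in the identity
\[
\int_0^{r'}\big[\Psi(\eta+s)-\Psi(s)\big]\,ds=\int_0^\eta\big[\Psi(r'+s)-\Psi(s)\big]\,ds .
\]
We get $\Psi(\eta)=c'\eta+O(E)$ on $[0,r']$, where $c'=\Psi(r')/r'$ (and $c'=0$ if $r'=0$). Translating by $r'$ a bounded number of times, we obtain
\begin{equation}\label{linear}
\Psi_t(s)=c's+O(E)\qquad\text{for }|s|\le C_2r',\qquad|c'|\le\ell^\beta .
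\end{equation}
If $r\ge R$, then $|S_R(P_0)|=|\Psi(R)+\Psi(-R)|\lesssim E$, which is impossible for large $C_*$. So $r'=r<R$.

\emph{Step 3: the flux.} Put $\hat c=c+c'$, and let
\[
H_y(t)=\int_{t_0}^t\big[(w-\dot Z_*)(u-\hat c)\big]^\ell(X_y(s),Z_*(s),s)\,ds .
\]
This is the flux of $u-\hat c$ across the curve $Z_*$ in the column $y$. The corresponding flux across $Z_y(\cdot,z_0)$ is $g_y(t,z_0)$. Integrating \eqref{balance} between these two curves gives
\[
H_y(t)-g_y(t,z_0)=\Psi_t(\eta_y)-\Psi_t(\eta_*)-c'(\eta_y-\eta_*)+O(\nu r).
\]
By \eqref{linear} it follows that $|H_y|\lesssim E$. Since $\dot Z_*=w^L(X,Z_*,t)$, we have $\dot g_*=\int\varrho_t\dot H_y\,dy$. Now \eqref{weights} yields $|g_*|\lesssim E$.
\end{proof}

\subsection{The iteration}
\begin{proposition}\label{bootstrap}
Property $\mathrm H(\beta)$ holds for some $\beta\in(\frac13,\frac13+\delta]$.
\end{proposition}
\begin{proof}
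Let first $\beta=\frac15$. As $u$ is $C^\alpha$ in space and time, $U$ changes by $O(\tau^\alpha)\ll V$ in time $\tau$. If $|S_\rho|>V\rho$, then $\rho\gtrsim V^3$, and \eqref{trivial} gives $|g|\lesssim\tau\ell^\alpha\ll V^4$. So $\mathrm H(\frac15)$ holds. It remains to show that $\mathrm H(\beta)$ implies $\mathrm H(\beta+\eps)$ for $\frac15\le\beta\le\frac13$.

\emph{Step 1: induction over scales.} For $1\le q\le3$ define
\[
\nu_q(\ell)=\ell^{\,\alpha-\delta-\frac{q-1}{2}(\frac13-\beta)},\qquad \mu_q(\ell)=\ell^{\,1-\beta+\frac q3+\delta}.
\]
Then $\ell^{\alpha-\delta}\le\nu_q\le\ell^{\beta+9\delta}\le V$ and $\ell^3\le\mu_q\le1$. Property $\mathrm P(\nu_1,\mu_1)$ follows from \eqref{trivial}. Assume $\mathrm P(\nu_q,\mu_q)$ and let $q'=(1+\eps)q$. Given $L$, apply Lemma \ref{larger} with $\ell\sim L^{1+\eps}$, so that $N\sim L^{-\eps(1-\beta)}$. Direct calculation gives
\[
\sqrt N\,\nu_q(\ell)\sim L^{9\eps\delta}\,\nu_{q'}(L),\qquad N\mu_q(\ell)\sim L^{\eps\delta}\,\mu_{q'}(L).
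\]
The positive powers of $L$ absorb the factor $C\Lambda$, so $\mathrm P(\nu_{q'},\mu_{q'})$ holds. After finitely many steps $q\in[\frac52,3]$. We have then proven $\mathrm P(\nu,\mu)$ with
\[
\nu=\nu_q\le\ell^{\beta+9\delta},\qquad \mu=\mu_q\le\ell^{4\beta+1/6}.
\]

\emph{Step 2: the improvement.} Take $N=\lceil\ell^{-\eps}\rceil$ and $V'=\ell^{\beta+11\eps}$. The bounds just obtained give
\begin{equation}\label{gain}
E(\rho)\le\ell^\delta V'\rho\qquad\text{for }\rho\ge\ell^\eps(V')^3 .
\end{equation}
Since $|S_\rho|\lesssim\rho^{4/3}$, this lower bound on $\rho$ holds whenever $|S_\rho|\gtrsim V'\rho/\Lambda$. Lemma \ref{longer} therefore gives $\mathrm P(V',0)$ for the exponent $\beta+\eps$.

Now let $|b-u(P_0)|\le\ell^{\beta+\eps}$ and $|t-t_0|\le N\tau$. Let $r\le\frac18$ be maximal such that, on $I=[z_0-r,z_0+r]$, both $U(t_0,\cdot)$ and $U(t,\cdot)$ stay within $V'/4$ of their values at $z_0$. We claim that
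\[
|g(t,\cdot)|\lesssim\ell^\delta V'r\qquad\text{on }I .
\]
If $r=\frac18$, this follows from \eqref{trivial}. Otherwise, for $t'=t_0$ or $t'=t$, the function $u(X(t'),\cdot,t')$ oscillates by at least $V'/4$ on $Z(t',I)$. Lemma \ref{dyadic} gives a point of this interval and a radius $\rho\le2r$ with $|S_\rho|\gtrsim V'\rho/\Lambda$. Apply Lemma \ref{longer} to the same column, based at this point and at time $t'$. Its interval $W$ contains $Z(t',I)$, so the claim follows from \eqref{gain}.

Averaging \eqref{label} over $I$, we conclude that
\[
|U(t,z_0)-U(t_0,z_0)|\le\tfrac12V'+O(\ell^\delta V'+N\ell^\alpha)\le V'.
\]
This is $\mathrm H(\beta+\eps)$.
\end{proof}

\section{The local energy balance}\label{local}
Fix $\beta>\frac13$ as in Proposition \ref{bootstrap}, and write $\sigma=\ell^{\beta+5\eps}$.

\begin{lemma}\label{twobounds}
Consider an $\ell$-column with $|b-u(P_0)|\lesssim\sigma$, and let $h=h(P_0)$. For $|t-t_0|\le\tau$,
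\[
|g(t,z_0)|\lesssim Vh,\qquad \Big|\int_{t_0}^t\nabla w^\ell(X(s),Z(s,z_0),s)\,ds\Big|\lesssim\frac h\ell .
\]
\end{lemma}
\begin{proof}
If $h=\frac18$, the first bound follows from \eqref{trivial}. Otherwise Lemma \ref{dyadic} gives $[m-\rho,m+\rho]\subset[z_0-h,z_0+h]$ with $|S_\rho(x_0,m,t_0)|\gtrsim\sigma\rho/\Lambda\gg V\rho$. Then $|g(t,m)|\le V\rho$ by $\mathrm H(\beta)$, and $|\partial_mg|\lesssim V$ between $z_0$ and $m$ by \eqref{label}.

For the second bound let $Z=Z(\cdot,z_0)$. For $|y|\le\ell$, let $Z_y$ be the height of the label $z_0$ in the parallel $(\ell/2)$-column. Lemma \ref{displacement}, at the scale $\ell/2$ and with $N=2$, gives $|Z_y-Z_0|\le h$. We have $w^\ell=\zeta_\ell*w^{\ell/2}$ and
\[
w^{\ell/2}(X+y,Z,t)=\dot Z_y+O(\ell^{\alpha-1}|Z-Z_y|).
\]
Integrating this against $\zeta_\ell(y)\,dy\,dt$ shows that $|Z-Z_y|\lesssim h$. Integrating it against $\nabla\zeta_\ell(y)\,dy\,dt$, and using $\int\nabla\zeta_\ell=0$, then proves the claim.
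\end{proof}

\begin{theorem}\label{localthm}
If \eqref{pass} holds in $\mathcal O$, then $D=0$ in $\mathcal O\times\T$.
\end{theorem}
\begin{proof}
Fix $\chi\in C_c^\infty(\mathcal O\times\T)$, and divide time into intervals of length $\tau$. On each interval $[t_0,t_0+\tau]$ we construct a Lipschitz approximation $\phi$ of $u$, with which we will test \eqref{coarse}.

\emph{Step 1: the initial value.} There is a smooth function $\phi_0(x,z)$ such that
\begin{equation}\label{phi0}
|\phi_0-u(\cdot,t_0)|\lesssim\sigma,\qquad|\nabla\phi_0|\lesssim\frac\sigma\ell,\qquad|\partial_z\phi_0|\lesssim\frac\sigma h,\qquad h=h(x,z,t_0).
\end{equation}
Indeed, take a horizontal partition of unity at scale $\ell$ with centres $x_a$. Starting from $z=0$, cut the circle each time that $u(x_a,\cdot,t_0)$ has moved a distance $10\sigma$ from its value at the previous cut. Merge the last, incomplete arc with its predecessor. Interpolate between the values at the cuts by rescaled smooth steps, or use a constant if there is no cut. If $|x-x_a|\lesssim\ell$, then $h(x,z,t_0)$ is at most the length of the arc containing $z$. Gluing these profiles with the partition of unity gives \eqref{phi0}.

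\emph{Step 2: transport.} Let $\Xi_t(x,z)=(X(t),Z(t,z))$, where we use the $\ell$-column through $(x,z,t_0)$ with velocity $b=\phi_0(x,z)$. Since $\tau\sigma/\ell=\ell^{5\eps}$, we have
\[
\nabla X=I+O(\ell^{5\eps}),\qquad \partial_zX=O(\ell^{5\eps}\ell/h).
\]
A derivative $\partial Z$ with respect to $x$ or $z$ solves $\frac{d}{dt}\partial Z=\partial_zw^\ell\,\partial Z+\nabla w^\ell\cdot\partial X$. The integrating factor has total variation $O(\ell^{\alpha-\beta})$, and $\partial X$ is affine in $t$. Integrating by parts in time and using Lemma \ref{twobounds}, we find, in a neighbourhood of $\supp\chi$,
\[
\nabla Z=O(h/\ell),\qquad \partial_zZ=1+o(1).
\]
Thus the Jacobian of $\Xi_t$ is $J=1+o(1)$ there. The map $\Xi_t$ of the torus has degree one and moves points by $O(\tau)$. Hence every point near $\supp\chi$ has exactly one preimage.

Define $\phi=\phi_0\circ\Xi_t^{-1}$ near $\supp\chi$. The bounds above and $\mathrm H(\beta)$ give
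\begin{equation}\label{phi}
\partial_t\phi+\phi\cdot\nabla\phi+w^\ell\partial_z\phi=0,\qquad|u^\ell-\phi|\lesssim\sigma,\qquad|\nabla\phi|\lesssim\sigma/\ell .
\end{equation}

\emph{Step 3: the vertical flux.} By Cramer's rule, the $k$-th component of $J\,(\partial_z\phi)\circ\Xi_t$ is the Jacobian determinant of $(X,\phi_{0,k})$ with respect to $(x,z)$. This is a polynomial in $t$ of degree at most $d$, bounded by $C\sigma/h$ on the time interval. Its total variation obeys the same bound. Moreover $F_\ell\circ\Xi_t=\partial_tg$, and $\chi\circ\Xi_t$ is uniformly Lipschitz in $t$. Changing variables, integrating by parts in time and using $|g|\lesssim Vh$, we obtain
\begin{equation}\label{verticalflux}
\Big|\int_{t_0}^{t_0+\tau}\!\!\iint\chi\,F_\ell\cdot\partial_z\phi\,dx\,dz\,dt\Big|\lesssim V\sigma\le\sigma^2 .
\end{equation}

\emph{Step 4: the limit.} Let
\[
e=u^\ell\cdot\phi-\tfrac12|\phi|^2=\tfrac12|u^\ell|^2+O(\sigma^2).
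\]
On each time interval, \eqref{coarse} and \eqref{phi} give
\[
\partial_te+\nabla\cdot(eu^\ell)+\partial_z(ew^\ell+F_\ell\cdot\phi)=\phi\cdot G_\ell+F_\ell\cdot\partial_z\phi+(u^\ell-\phi)^{\otimes2}:\nabla\phi .
\]
Since $u^\ell\cdot f^\ell=0$ and $|G_\ell|\lesssim\ell^{2\alpha-1}$, we also have
\[
\phi\cdot G_\ell=-\nabla\cdot(p^\ell u^\ell+R_\ell u^\ell)-\partial_z(p^\ell w^\ell)+O(\sigma\ell^{2\alpha-1}).
\]
Test with $\chi$ and sum over the $O(1/\tau)$ intervals. The jumps of $e$ and the terms \eqref{verticalflux} contribute $O(\sigma^2/\tau)$. The other errors are $O(\sigma^3/\ell)$. Both are $O(\ell^{3\beta-1})$, which tends to zero. The remaining terms converge to $\langle D,\chi\rangle$, which is therefore zero.
\end{proof}

\section{Degenerate columns and conservation of energy}\label{global}
Let $\mathcal B=\{\rk=0\}$ be the closed set of columns without shear. The pressure need not be regular near $\mathcal B$, as Remark \ref{example} shows. Nevertheless this set cannot carry the defect, whatever its size.

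\begin{proposition}\label{barotropic}
Let $\mathcal O$ be open. If $\overline D=0$ in $\mathcal O\setminus\mathcal B$, then $\overline D=0$ in $\mathcal O$.
\end{proposition}
\begin{proof}
Let $a=\overline u^{\,\ell}$, which is divergence-free. Define the unresolved energy and its flux by
\begin{align*}
K(x,t)&=\frac12\iint\varphi_\ell(x-x')\,|u(x',z,t)-a(x,t)|^2\,dx'dz,\\
\mathcal T(x,t)&=\frac12\iint\varphi_\ell(x-x')\,|u(x',z,t)-a(x,t)|^2\,\big(u(x',z,t)-a(x,t)\big)\,dx'dz .
\end{align*}
Subtracting the energy balance for $a$ from $\overline D^{\,\ell}$ gives
\[
\overline D^{\,\ell}=\partial_tK+\nabla\cdot(aK)+\mathcal R,
\]
where
\[
\mathcal R=\big((\overline{u\otimes u})^\ell-a\otimes a\big):\nabla a+\nabla\cdot\mathcal T+\nabla\cdot\big((p\overline u)^\ell-p^\ell a\big).
\]
For fixed $\ell$ the function $\mathcal R$ is bounded. Let $K_0=C_0\ell^{2\alpha}$, with $C_0$ so large that $K(x,t)\le K_0/2$ whenever $(x',t)\in\mathcal B$ for some $|x'-x|\le\ell$. We claim that
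\begin{equation}\label{Rbound}
|\mathcal R|\lesssim\ell^{3\alpha-1}\qquad\text{where }K\le2K_0 .
\end{equation}
At such a point $(x,t)$ we have $\|u(x',\cdot,t)-a(x,t)\|_{L^2_z}\lesssim(\ell+|x'-x|)^\alpha$. The first term of $\mathcal R$ is $O(K\ell^{\alpha-1})$, and so is the part of $\nabla\cdot\mathcal T$ in which $a$ is differentiated. When the derivative falls on $\varphi_\ell$, we subtract the value of the cubic integrand at $x'=x$ and obtain $O(\ell^{3\alpha-1})$. By \eqref{poisson} the last term of $\mathcal R$ equals
\[
\int\nabla\varphi_\ell(x-x')\cdot\big(\overline u(x')-a(x)\big)\big(p(x')-p(x)\big)\,dx' .
\]
In \eqref{poisson} we may replace $\overline{u\otimes u}$ by $M=\overline{(u-a(x,t))^{\otimes2}}$, with $a(x,t)$ frozen. This tensor satisfies
\[
|M(x')-M(x'')|\lesssim|x'-x''|^\alpha\big(\ell+|x'-x|+|x''-x|\big)^\alpha .
\]
Hence $|\Pi_\lambda p|+\lambda|\nabla\Pi_\lambda p|\lesssim\lambda^\alpha(\ell+\lambda)^\alpha$ within distance $\ell$ of $x$, for every dyadic $\lambda\le1$. Summing over $\lambda$ gives $|p(x')-p(x)|\lesssim\ell^{2\alpha}$ for $|x'-x|\le\ell$. This proves \eqref{Rbound}.

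Let $\Theta$ be smooth, with $\Theta(s)=s$ for $s\le K_0$, $\Theta$ constant for $s\ge2K_0$, and $0\le\Theta'\le1$. On any relatively compact open subset of $\mathcal O$, and for small $\ell$, we have
\[
\overline D^{\,\ell}=\partial_t\Theta(K)+\nabla\cdot\big(a\Theta(K)\big)+\Theta'(K)\mathcal R .
\]
Indeed, this is the previous identity on the open set $\{K<K_0\}$. On the open set $\{K>K_0/2\}$ we have $\overline D^{\,\ell}=0$, so $K$ is locally Lipschitz there and the chain rule applies. Since $\Theta(K)=O(\ell^{2\alpha})$, estimate \eqref{Rbound} shows that the right-hand side tends to zero in the sense of distributions.
\end{proof}

The following bound allows us to remove small sets by a covering argument in the manner of \cite{harvey}.

\begin{lemma}\label{small}
Let $\chi(x,t)$ be Lipschitz and supported in a ball of radius $r\le1$ in $\T^d\times(0,T)$, with $|\chi|+r|\nabla_{x,t}\chi|\lesssim1$. Then $|\langle\overline D,\chi\rangle|\lesssim r^{d+2\alpha}$.
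\end{lemma}
\begin{proof}
Let $(x_0,t_0)$ be the centre of the ball, and let $v(z)$ be the vertical mollification of $u(x_0,\cdot,t_0)$ at scale $r$. Test \eqref{mom} with $\chi v$ and the incompressibility condition with $\frac12\chi|v|^2$. This gives
\[
\langle\overline D,\chi\rangle=\iiint\Big[-\tfrac12|u-v|^2(\partial_t\chi+u\cdot\nabla\chi)-p\,(u-v)\cdot\nabla\chi+\chi w\,(u-v)\cdot v'+\chi f\cdot v\Big]dx\,dz\,dt .
\]
Since $\nabla\cdot\overline u=0$, we may replace $p$ by $p-p(x_0,t)=O(r^\alpha)$. As $|u-v|\lesssim r^\alpha$ and $|v'|\lesssim r^{\alpha-1}$, the integrand is $O(r^{2\alpha-1})$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Part (c) follows from Theorem \ref{pressurethm} and from Theorem \ref{localthm}, the latter applied with an exponent between $\frac13$ and $\alpha$. In particular $\overline D=0$ in $\mathcal G$. The complement of the closure of $\Sigma$ is contained in $\mathcal G\cup\mathcal B$, so $\overline D$ vanishes there by Proposition \ref{barotropic}. This proves (a) and the first assertion of (b).

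Suppose that $d=2$ and $\mathcal H^{2+2\alpha}(\Sigma)=0$, and let $\chi$ be a test function supported outside $\mathcal B$. The set $\Sigma\cap\supp\chi=\supp\chi\setminus\mathcal G$ is compact. Cover it by finitely many open balls $B_i$ with radii $r_1\ge r_2\ge\dots$ and with $\sum r_i^{2+2\alpha}$ arbitrarily small. Choose cut-offs $0\le\vartheta_i\le1$, equal to one on $B_i$ and supported in $2B_i$, with gradients $O(1/r_i)$. Put
\[
\chi_i=\chi\Big(\max_{j\le i}\vartheta_j-\max_{j<i}\vartheta_j\Big),
\]
where the empty maximum is zero. Lemma \ref{small} applies to each $\chi_i$, and $\chi-\sum\chi_i$ is supported in $\mathcal G$. Thus $|\langle\overline D,\chi\rangle|\lesssim\sum r_i^{2+2\alpha}$, and $\overline D=0$ outside $\mathcal B$. By Proposition \ref{barotropic}, $\overline D=0$ everywhere. Testing with functions of $t$ alone shows that the energy is constant.
\end{proof}

\begin{remark}\label{generic}
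Let $d=2$, and suppose that no hodograph of the initial velocity lies on a line. By uniform continuity $\rk=2$ during an initial time interval, so every solution satisfying \eqref{class} has $D=0$ during such an interval. This condition on the data is open in the uniform norm. It is also dense: for any $s\neq0$ it is achieved by adding $s(\cos2\pi nz,\cos4\pi nz)$ with $n$ large. This perturbation is even in $z$ and does not change $\overline u$.
\end{remark}

\section{Conclusion}\label{conclusion}
The exponent $\frac12$ in \cite{bmt1} arises from estimating the vertical energy flux at a fixed time, when all the required regularity has to come from the two factors of $u$. We have shown that the dynamics produce further cancellations. Vertical shear suppresses the rough part of the pressure, and it suppresses the time-averaged vertical transport of momentum. Columns without shear carry no defect either. As a result the exponent $\frac13$ suffices with no regularity of $w$ beyond boundedness: always in two dimensions, and in three dimensions unless $\Sigma$ is large.

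The following questions are not settled here.
\begin{enumerate}
\item Can a set $\Sigma$ of dimension at least $2+2\alpha$ carry a nonzero defect for some $\alpha>\frac13$? By the main theorem, this is the only way in which a solution satisfying \eqref{class} could fail to conserve energy.
\item Does the result extend to the classes of \cite{bmt1}, in which $w$ is only square integrable and $u$ lies in a Besov space? Our proof uses uniform bounds throughout.
\item Is $\frac13$ also sharp for $d=1$? The examples from \cite{giri} need two horizontal variables.
\end{enumerate}

\appendix
\section{Two lemmas on functions of one variable}\label{onevariable}
\begin{lemma}\label{dyadic}
Suppose that $u(x,\cdot,t)$ oscillates by at least $a\ge\ell$ on an interval $I$ of length at most $2$. Then $|S_\rho(x,m,t)|\gtrsim a\rho/\Lambda$ for some $[m-\rho,m+\rho]\subset I$ with $\rho>0$.
\end{lemma}
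\begin{proof}
At some point of $I$, the function differs from its mean over $I$ by at least $a/2$. Bisect $I$ repeatedly, keeping this point. By H\"older continuity, after $O(\Lambda)$ bisections the mean is within $a/4$ of the value at the point. So one bisection changes the mean by at least a multiple of $a/\Lambda$. Bisecting $[m-\rho,m+\rho]$ changes the mean by $\pm S_\rho/(2\rho)$.
\end{proof}

The next lemma is a discrete maximum principle. Its proof doubles the time index, following the doubling of variables in the theory of viscosity solutions \cite{cil}. We write
\[
\mathrm d^2_\rho\psi(m)=\psi(m+\rho)+\psi(m-\rho)-2\psi(m).
\]

\begin{lemma}\label{discrete}
Let $0<\nu,\mu\le1$, and let $\psi_0,\dots,\psi_N$ be Lipschitz maps from an interval of length at most $2$ to $\R^d$, with $|\psi_j'-\psi_i'|\le1$. Assume that, whenever $[m-\rho,m+\rho]$ lies in this interval,
\begin{equation}\label{D}
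|\mathrm d^2_\rho\psi_j(m)|>\nu\rho+\mu\quad\Longrightarrow\quad|\psi_k(m)-\psi_j(m)|\le\nu\rho+\mu\quad\text{for }|k-j|=1 .
\end{equation}
Put $\cM=\max_{i,j}|\psi_j-\psi_i|$, and let $I$ be a closed subinterval.
\begin{enumerate}
\item[(i)] Let $\mathcal L$ be the affine function that agrees with $\cM$ at the endpoints of $I$. Then, on $I$,
\[
\cM(m)\le\mathcal L(m)+C\log(10/\mu)\big(\sqrt N\nu\dist(m,\partial I)+N\mu\big).
\]
\item[(ii)] Let $I=[m_0-R,m_0+R]$, $A=|\mathrm d^2_R\psi_0(m_0)|$ and $E_0=\sqrt N\nu R+N\mu$. If $A\ge20E_0$ and $\max_I\cM\le A/100$, then $\min_I\cM\le24E_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $x=\dist(m,\partial I)$. The function
\[
\Phi(x)=20\Big[\sqrt N\nu\,x\log\frac{10}{x}+\mu\log\Big(1+\frac x\mu\Big)\Big]
\]
is increasing and concave on $[0,2]$. It suffices to show that
\[
\Gamma(i,j,m)=|\psi_j-\psi_i|(m)-\mathcal L(m)-\Phi(x)-2(j-i)\Big(\frac{\nu x}{\sqrt N}+2\mu\Big)
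\]
is nonpositive for $i\le j$ and $m\in I$. Suppose that it has a positive maximum at $(i,j,m)$. Then $i<j$. Also $x>\mu$, because $\cM\le\mathcal L+2x$ and $\Phi(x)\ge2x$ for $x\le\mu$.

Let $\rho=\min(x,\,x/\sqrt N+\mu/\nu)$. If the premise of \eqref{D} held for $i$ or $j$, moving this index one step towards the other would increase $\Gamma$. So it fails for both, and
\[
\mathrm d^2_\rho|\psi_j-\psi_i|(m)\ge-2(\nu\rho+\mu).
\]
On the other hand, the terms subtracted in $\Gamma$ are concave in $m$. Their second difference is at most
\[
\mathrm d^2_\rho\Phi(x)\le-20\rho^2\Big(\frac{\sqrt N\nu}{2x}+\frac{\mu}{9x^2}\Big)<-2(\nu\rho+\mu).
\]
Here we used that $\rho\ge x/\sqrt N$, and that either $\rho=x$ or $\nu\rho\ge\mu$. Hence $\mathrm d^2_\rho\Gamma>0$ at the maximum, a contradiction.

(ii) Choose a unit vector $e$ with $e\cdot\mathrm d^2_R\psi_0(m_0)=A$. Put
\[
Y_j(m)=e\cdot\psi_j(m)-\frac{A}{4R^2}(m-m_0)^2-\mathcal L_0(m),
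\]
where the affine function $\mathcal L_0$ is chosen so that $Y_0$ has equal values at the endpoints of $I$ and $\min_IY_0=0$. As $\mathrm d^2_RY_0(m_0)=A/2$, these endpoint values are at least $A/4$. Let $\eta=E_0/N$. We claim that
\[
\Gamma(i,j,m)=|\psi_j-\psi_i|(m)-\tfrac12(Y_i+Y_j)(m)-(6j-2i)\eta
\]
is nonpositive for $i\le j$ and $m\in I$. At the endpoints $\Gamma\le-A/5$.

Suppose that there is a positive maximum at $(i,j,m)$. Then $j>0$. Let $\rho=\min(\dist(m,\partial I),R/\sqrt N)$, so that $\nu\rho+\mu\le\eta$. Assume that the premise of \eqref{D} holds for $i$ or $j$. If $i<j$, move this index one step towards the other. If $i=j$, lower both by one. The first two terms of $\Gamma$ change by at most $\frac32\eta$ in total, and the last increases by at least $2\eta$. This is impossible. So the premise fails for both indices, and
\[
\mathrm d^2_\rho\Gamma(i,j,m)\ge-3\eta+\frac{A\rho^2}{2R^2}.
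\]
If $\rho=R/\sqrt N$, the right-hand side is positive, which cannot happen at a maximum. Otherwise one of $m\pm\rho$ is an endpoint, so $\mathrm d^2_\rho\Gamma\le-A/5<-3\eta$. This is again a contradiction, and the claim follows.

At a zero $m_*$ of $Y_0$, the inequality $\Gamma(0,j,m_*)\le0$ gives
\[
|\psi_j-\psi_0|(m_*)\le\tfrac12|\psi_j-\psi_0|(m_*)+6E_0 .
\]
Therefore $\cM(m_*)\le24E_0$.
\end{proof}

\end{document}
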